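# Pseudo-commutative operads and interchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corner and Gurski showed that a pseudo-commutative structure on a $\Lambda$-operad in $\mathbf{Cat}$, for $\Lambda$ an action operad, makes the associated 2-monad pseudo-commutative. We give a short proof by evaluating the operadic data in algebras, where the group elements only change the order in which a matrix is read. We also prove a converse, and show by example that the axioms must be imposed on nullary operations too.

## 1 Introduction

Commutativity of an algebraic theory is a statement about matrices. Take an $n$-ary operation $p$, an $m$-ary operation $q$, and an $n\times m$ matrix in an algebra. One can apply $q$ to the rows and then $p$ to the results, or $p$ to the columns and then $q$. The theory is commutative when the answers agree [6], and Kock [5] gave the corresponding notion for monads. Hyland and Power [4] replaced the equality with an isomorphism satisfying seven axioms, and called the resulting 2-monads *pseudo-commutative*.

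Corner and Gurski [2] study operads $P$ in $\mathbf{Cat}$ whose groups of equivariance form an action operad $\Lambda$, such as the symmetric or braid groups. The result they call their main theorem [2, Theorem 17.14] says that a pseudo-commutative structure on $P$ gives one on the associated 2-monad. This paper gives a simpler proof, for every $\Lambda$ and with no freeness or contractibility assumption.

### What is simpler?

The proof in [2] computes with representatives in $\coprod P(n)\times(A\times B)^n$. There the 2-cells to be pasted are not composable, and must first be corrected by elements of $\Lambda$. These corrections are tracked through one multiplication axiom, and the other is left to the reader.

We instead let the structure on $P$ act on matrices in an arbitrary algebra. This gives an *interchange* isomorphism between the two ways of evaluating a matrix, and it is preserved by homomorphisms. Each side of each Hyland–Power axiom can then be read off as an interchange or a composite of two. No representatives need correcting, no product or inverse is computed in $\Lambda$, and the equations that [2] imposes in $\Lambda$ are never used. We use the definitions of [2], but none of its lemmas.

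The hypothesis needs one correction. In [2] the composition axioms for $P$ are printed for positive arities, but the proof applies them to all operations. We impose them in every arity. This changes nothing when $P(0)$ is empty, and otherwise the theorem is false without it (Non-example 6.2).

### Earlier work

The theorem first appeared in the preprint [1, Theorem 4.4]. Its hypotheses were amended in [2], following Guillou, May, Merling, and Osorno [3]. We know of no proof other than those in [1, 2], and the 2-cell we construct is the same as theirs.

Describing commutativity by matrices goes back to Linton [6]. The closest 2-dimensional version is due to Perutka [9, Theorem A], who describes commutativity of a Lawvere 2-theory by coherent 2-cells between pairs of operations. Our interchanges are an operadic form of that idea. The description of strengths on $\mathbf{Cat}$ that we use is standard (see [8]), and Slattery [11] also treats pseudo-commutativity through extension operators.

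### Overview and main results

- Section 2 fixes notation. Section 3 recalls the definitions and states the main result, Theorem 3.5.
- Sections 4 and 5 contain the whole proof. Proposition 4.2 passes from the operad to an interchange, and Proposition 5.1 passes from an interchange to the 2-monad.
- Section 6 is not needed for the proof. It gives the converse and the example concerning nullary operations.

## 2 Notation and Conventions

**Notation 2.1 (Operadic composition).** We write $p\langle q^1,\dots,q^n\rangle$ for composition in an operad, and $p\langle\underline q\rangle$ when every $q^i$ equals $q$. The unit is $\mathrm{id}$. An object appearing in a formula for a morphism stands for its identity.

**Convention 2.2 (Groups of equivariance).** Throughout, $\Lambda$ is an *action operad*. This is an operad of sets in which each $\Lambda(n)$ is a group, with an operad map $\pi\colon\Lambda\to\Sigma$ that is a homomorphism in each arity, such that
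$$g'\langle h'_1,\dots,h'_n\rangle\, g\langle h_1,\dots,h_n\rangle=(g'g)\langle h'_{g(1)}h_1,\dots,h'_{g(n)}h_n\rangle .$$
Here $g(i)$ means $\pi(g)(i)$. We fix a *$\Lambda$-operad* $P$ in $\mathbf{Cat}$. This is a non-symmetric operad with a strict right action of $\Lambda(n)$ on each $P(n)$, such that
$$p\langle q^1,\dots,q^n\rangle\cdot g\langle h_1,\dots,h_n\rangle=(p\cdot g)\langle q^{g(1)}\cdot h_1,\dots,q^{g(n)}\cdot h_n\rangle .$$

**Notation 2.3 (Actions on lists).** The group $\Lambda(n)$ acts on lists by
$$g\cdot(x_1,\dots,x_n)=(x_{g^{-1}(1)},\dots,x_{g^{-1}(n)}).$$
Since $\pi$ is an operad map, $g\langle h_1,\dots,h_n\rangle$ acts on a list of $n$ blocks by applying $h_i$ within the $i$th block and then permuting the blocks by $g$. We put $\beta(h_1,\dots,h_n)=e\langle h_1,\dots,h_n\rangle$ and $\delta(g)=g\langle e,\dots,e\rangle$, where $e$ denotes identity elements.

**Notation 2.4 (Reading orders).** An outer subscript says how a family is listed: lexicographically, with the first index named varying most slowly. Thus for $1\le i\le n$ and $1\le j\le m$, the list $(x_{ij})_{ij}$ reads a matrix by rows and $(x_{ij})_{ji}$ reads it by columns. The *transposition permutation* $\tau_{m,n}\in\Sigma_{mn}$ is determined by
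$$\tau_{m,n}\cdot(x_{ij})_{ji}=(x_{ij})_{ij}.$$

## 3 Background: Pseudo-commutativity

This section recalls the two structures that the theorem compares. The 2-monad associated to $P$ is given by the usual formulas (compare [7, Construction 2.4]):
$$TA=\coprod_{n\ge0}P(n)\otimes_{\Lambda(n)}A^n,\qquad \eta a=[\mathrm{id};a],$$
$$\mu\big[p;[q^1;\mathbf a_1],\dots,[q^n;\mathbf a_n]\big]=\big[p\langle q^1,\dots,q^n\rangle;\mathbf a_1,\dots,\mathbf a_n\big].$$
The tensor denotes the coequalizer imposing $[p\cdot g;\mathbf a]=[p;g\cdot\mathbf a]$. Every object of $TA$ has the form $[p;\mathbf a]$, because the set-of-objects functor preserves colimits.

**Notation 3.1 (Operations in an algebra).** An *algebra* is a strict $T$-algebra $(X,\alpha)$, and a *homomorphism* is a strict morphism. We write $p(\mathbf x)=\alpha[p;\mathbf x]$. This defines functors $P(n)\times X^n\to X$ that commute with homomorphisms and satisfy, on objects and morphisms,
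$$(p\cdot g)(\mathbf x)=p(g\cdot\mathbf x),\qquad p\langle q^1,\dots,q^n\rangle(\mathbf x_1,\dots,\mathbf x_n)=p\big(q^1(\mathbf x_1),\dots,q^n(\mathbf x_n)\big).\tag{3.1}$$
We abbreviate $p(x_1,\dots,x_n)$ to $p_i\,x_i$. The subscript on $p$ binds the variable $i$, as it does on a summation sign.

A functor $F\colon A\to X$ extends to the homomorphism $F^\sharp=\alpha\circ TF$, and a natural transformation $\theta$ between such functors extends to $\theta^\sharp=\alpha*T\theta$. Writing components as arguments, we have
$$F^\sharp\eta=F,\qquad F^\sharp[p;(a_i)_i]=p_i\,Fa_i,\qquad \theta^\sharp[p;(a_i)_i]=p_i\,\theta(a_i).\tag{3.2}$$

The strengths $d\colon A\times TB\to T(A\times B)$ and $d^*\colon TA\times B\to T(A\times B)$ are
$$d(a,[q;(b_j)_j])=[q;(a,b_j)_j]=q_j\,\eta(a,b_j),$$
$$d^*([p;(a_i)_i],b)=[p;(a_i,b)_i]=p_i\,\eta(a_i,b).$$
In particular, $d(a,-)=T(a,-)$ and $d^*(-,b)=T(-,b)$ are homomorphisms. The strengths give two functors $TA\times TB\to T(A\times B)$, namely $L=d^\sharp\circ d^*$ and $R=(d^*)^\sharp\circ d$. For $u=[p;(a_i)_i]$ and $v=[q;(b_j)_j]$, equation (3.2) gives
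$$L(u,v)=p_i\,q_j\,\eta(a_i,b_j),\qquad R(u,v)=q_j\,p_i\,\eta(a_i,b_j),\tag{3.3}$$
and the same formulas hold when $p,q,a_i,b_j$ are morphisms.

Here is the definition from [4, Definition 5] and [2, Definition 17.4], written in components.

**Definition 3.2 (Pseudo-commutativity, 2-monad version).** A *pseudo-commutativity* on $T$ is a family of natural isomorphisms $\gamma=\gamma_{A,B}\colon L\Rightarrow R$ forming a modification, meaning that
$$T(F\times G)\,\gamma(u,v)=\gamma(TF\,u,\,TG\,v)$$
for all functors $F,G$. The following axioms must hold for all objects $a\in A$, $b\in B$, $c\in C$, $u\in TA$, $v\in TB$, $w\in TC$, $U\in T^2A$, and $V\in T^2B$.

1. $\gamma(d(a,v),w)=d(a,\gamma(v,w))$.
2. $\gamma(u,d(b,w))=\gamma(d^*(u,b),w)$.
3. $\gamma(u,d^*(v,c))=d^*(\gamma(u,v),c)$.
4. $\gamma(\eta a,v)$ is an identity.
5. $\gamma(u,\eta b)$ is an identity.
6. $\gamma(\mu U,v)=(d^*)^\sharp\big(\gamma_{TA,B}(U,v)\big)\circ\gamma^\sharp\big(d^*(U,v)\big)$.
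7. $\gamma(u,\mu V)=\gamma^\sharp\big(d(u,V)\big)\circ d^\sharp\big(\gamma_{A,TB}(u,V)\big)$.

In the last two axioms $\gamma^\sharp=\mu*T\gamma_{A,B}$, and the right sides are the usual pastings of two 2-cells.

**Definition 3.3 (Pseudo-commutative structure, operad version).** A *pseudo-commutative structure* on $P$ consists of elements $t_{m,n}\in\Lambda(mn)$ with $\pi(t_{m,n})=\tau_{m,n}$, and isomorphisms
$$\lambda_{p,q}\colon p\langle\underline q\rangle\cdot t_{m,n}\to q\langle\underline p\rangle$$
natural in $p\in P(n)$ and $q\in P(m)$. They satisfy the following axioms, in which all arities range over $0,1,2,\dots$.

- **(P1)** The morphisms $\lambda_{\mathrm{id},q}$ and $\lambda_{p,\mathrm{id}}$ are identities.
- **(P2)** For $g\in\Lambda(n)$ and $h\in\Lambda(m)$, we have $\lambda_{p\cdot g,\,q\cdot h}=\lambda_{p,q}\cdot h\langle\underline g\rangle$.
- **(P3)** For $p\in P(l)$, $q^i\in P(m_i)$, and $r\in P(n)$,
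$$\lambda_{p\langle q^1,\dots,q^l\rangle,\,r}=\lambda_{p,r}\langle q^1,\dots,q^l,\ \dots,\ q^1,\dots,q^l\rangle\circ\big(p\langle\lambda_{q^1,r},\dots,\lambda_{q^l,r}\rangle\cdot\delta(t_{n,l})\big).$$
The list $q^1,\dots,q^l$ is repeated $n$ times, as is the list $m_1,\dots,m_l$ of block lengths for $\delta$.
- **(P4)** For $p\in P(l)$, $q\in P(m)$, and $r^j\in P(n_j)$,
$$\lambda_{p,\,q\langle r^1,\dots,r^m\rangle}=q\langle\lambda_{p,r^1},\dots,\lambda_{p,r^m}\rangle\circ\big(\lambda_{p,q}\langle r^1,\dots,r^1,\ \dots,\ r^m,\dots,r^m\rangle\cdot\beta(t_{n_1,l},\dots,t_{n_m,l})\big).$$
Each $r^j$ is repeated $l$ times.

**Remark 3.4 (Comparison of axioms).** These are Axioms 1, 3, 6, and 7 of [2, Definition 17.12], with arity zero included. That definition also imposes equations on the $t_{m,n}$, which ensure that the morphisms above have matching sources and targets. We do not need those equations, so we have omitted them. If $P(0)$ is empty, the instances of (P1)–(P4) involving arity zero are vacuous.

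**Theorem 3.5.** *Let $\Lambda$ be an action operad and $P$ a $\Lambda$-operad in $\mathbf{Cat}$. Every pseudo-commutative structure on $P$ induces a pseudo-commutativity on the 2-monad $T$.*

## 4 Interchange in Algebras

In this section we evaluate Definition 3.3 in an algebra. This is the only step of the proof in which the elements $t_{m,n}$ appear.

**Definition 4.1 (Interchange).** An *interchange* for $P$ assigns an isomorphism
$$\chi^{p,q}_{i,j}\,x_{ij}\colon\ p_i\,q_j\,x_{ij}\longrightarrow q_j\,p_i\,x_{ij}$$
to each $p\in P(n)$, $q\in P(m)$, and $n\times m$ matrix $x$ of objects in any algebra. The subscripts on $\chi$ bind the row and column variables. These isomorphisms are natural in $p$, $q$, and $x$, are preserved by homomorphisms, and satisfy the following axioms.

- **(I1)** $\chi^{\mathrm{id},q}$ and $\chi^{p,\mathrm{id}}$ are identities.
- **(I2)** $\chi^{p\cdot g,\,q\cdot h}_{i,j}\,x_{ij}=\chi^{p,q}_{i,j}\,x_{g^{-1}(i)\,h^{-1}(j)}$.
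- **(I3)** $\chi^{p\langle q^1,\dots,q^l\rangle,\,r}_{ij,\,k}\,x_{ijk}=\big(\chi^{p,r}_{i,k}\,q^i_j\,x_{ijk}\big)\circ\big(p_i\,\chi^{q^i,r}_{j,k}\,x_{ijk}\big)$.
- **(I4)** $\chi^{p,\,q\langle r^1,\dots,r^m\rangle}_{i,\,jk}\,x_{ijk}=\big(q_j\,\chi^{p,r^j}_{i,k}\,x_{ijk}\big)\circ\big(\chi^{p,q}_{i,j}\,r^j_k\,x_{ijk}\big)$.

The last two axioms say that an operation passes a composite one layer at a time, as in $p\,q\,r\to p\,r\,q\to r\,p\,q$.

**Proposition 4.2.** *A pseudo-commutative structure on $P$ gives an interchange by*
$$\chi^{p,q}_{i,j}\,x_{ij}=\lambda_{p,q}\big((x_{ij})_{ji}\big).$$

*Proof.* By (3.1), the target of this isomorphism is $q_j\,p_i\,x_{ij}$. Its source is $p_i\,q_j\,x_{ij}$, because $t_{m,n}$ turns $(x_{ij})_{ji}$ into $(x_{ij})_{ij}$. It is natural because $\lambda$ is natural and the action is a functor, and it is preserved by homomorphisms because the action is.

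Each axiom is obtained by evaluating its operadic counterpart at one list and applying (3.1). Axiom (I1) is immediate from (P1). For (I2), evaluate (P2) at $(x_{ij})_{ji}$, which $h\langle\underline g\rangle$ turns into $(x_{g^{-1}(i)\,h^{-1}(j)})_{ji}$.

For (I3), evaluate (P3) at $(x_{ijk})_{kij}$, which $\delta(t_{n,l})$ turns into $(x_{ijk})_{ikj}$. The three morphisms in (P3) become, from left to right,
$$\lambda_{p\langle q^1,\dots,q^l\rangle,r}\big((x_{ijk})_{kij}\big),\qquad \lambda_{p,r}\big((q^i_j\,x_{ijk})_{ki}\big),\qquad p_i\,\lambda_{q^i,r}\big((x_{ijk})_{kj}\big).$$
These are the three morphisms in (I3).

For (I4), evaluate (P4) at $(x_{ijk})_{jki}$, which $\beta(t_{n_1,l},\dots,t_{n_m,l})$ turns into $(x_{ijk})_{jik}$. The three morphisms in (P4) become
$$\lambda_{p,q\langle r^1,\dots,r^m\rangle}\big((x_{ijk})_{jki}\big),\qquad q_j\,\lambda_{p,r^j}\big((x_{ijk})_{ki}\big),\qquad \lambda_{p,q}\big((r^j_k\,x_{ijk})_{ji}\big).$$
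These are the three morphisms in (I4). ∎

## 5 Pseudo-commutativity of the 2-monad

We now specialize an interchange to the free algebra $T(A\times B)$.

**Proposition 5.1.** *An interchange for $P$ gives a pseudo-commutativity on $T$. For $u=[p;(a_i)_i]$ and $v=[q;(b_j)_j]$, it is defined by*
$$\gamma(u,v)=\chi^{p,q}_{i,j}\,\eta(a_i,b_j).\tag{5.1}$$

*Proof.* Since $\mathbf{Cat}$ is cartesian closed, $TA\times TB$ is the coproduct of the quotients of the categories $P(n)\times A^n\times P(m)\times B^m$ by the groups $\Lambda(n)\times\Lambda(m)$. On each of these categories, (3.3) shows that (5.1) is a natural isomorphism from the lift of $L$ to the lift of $R$. Its components are constant on orbits by (I2). A natural transformation is a functor into an arrow category, so the universal property of the quotient yields a natural isomorphism $\gamma\colon L\Rightarrow R$.

Homomorphisms preserve $\chi$, so every homomorphism $H$ out of $T(A\times B)$ satisfies
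$$H\gamma(u,v)=\chi^{p,q}_{i,j}\,H\eta(a_i,b_j).\tag{5.2}$$
Taking $H=T(F\times G)$ shows that $\gamma$ is a modification.

Let $w=[r;(c_k)_k]$. By (5.1), and (5.2) for $H=d(a,-)$ and $H=d^*(-,c)$, both sides of Axioms 1, 2, and 3 are respectively
$$\chi^{q,r}_{j,k}\,\eta(a,b_j,c_k),\qquad \chi^{p,r}_{i,k}\,\eta(a_i,b,c_k),\qquad \chi^{p,q}_{i,j}\,\eta(a_i,b_j,c).$$
Axioms 4 and 5 follow from (I1), since $\eta a=[\mathrm{id};a]$.

For Axiom 6, write $U=[p;(u_i)_i]$ with $u_i=[q^i;(a_{ij})_j]$, write $v=[r;(b_k)_k]$, and put $x_{ijk}=\eta(a_{ij},b_k)$. Applying (5.1), (5.2), and (3.2) in turn gives
$$\begin{aligned}
\gamma(\mu U,v)&=\chi^{p\langle q^1,\dots,q^l\rangle,\,r}_{ij,\,k}\,x_{ijk},\\
(d^*)^\sharp\gamma(U,v)&=\chi^{p,r}_{i,k}\,d^*(u_i,b_k)=\chi^{p,r}_{i,k}\,q^i_j\,x_{ijk},\\
\gamma^\sharp d^*(U,v)&=p_i\,\gamma(u_i,v)=p_i\,\chi^{q^i,r}_{j,k}\,x_{ijk}.
\end{aligned}$$
Thus Axiom 6 is (I3) at $x$.

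For Axiom 7, write $u=[p;(a_i)_i]$, write $V=[q;(v_j)_j]$ with $v_j=[r^j;(b_{jk})_k]$, and put $x_{ijk}=\eta(a_i,b_{jk})$. The same three equations give
$$\begin{aligned}
\gamma(u,\mu V)&=\chi^{p,\,q\langle r^1,\dots,r^m\rangle}_{i,\,jk}\,x_{ijk},\\
d^\sharp\gamma(u,V)&=\chi^{p,q}_{i,j}\,d(a_i,v_j)=\chi^{p,q}_{i,j}\,r^j_k\,x_{ijk},\\
\gamma^\sharp d(u,V)&=q_j\,\gamma(u,v_j)=q_j\,\chi^{p,r^j}_{i,k}\,x_{ijk}.
\end{aligned}$$
Thus Axiom 7 is (I4) at $x$. ∎

*Proof of Theorem 3.5.* Apply Proposition 4.2 and then Proposition 5.1. ∎

**Remark 5.2 (Comparison of constructions).** The resulting component is
$$\gamma(u,v)=[\lambda_{p,q};(a_i,b_j)_{ji}]=[\lambda_{p,q}\cdot t_{m,n}^{-1};(a_i,b_j)_{ij}].$$
The last expression is the formula in [2], so the two proofs produce the same pseudo-commutativity.

## 6 The Converse and Nullary Operations

This section shows that including arity zero in Definition 3.3 is necessary. For symmetric operads, that definition is exactly equivalent to the conclusion of the theorem.

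**Proposition 6.1.**

1. *Every pseudo-commutativity on $T$ arises from a unique interchange.*
2. *If $\Lambda=\Sigma$, every interchange arises from a unique pseudo-commutative structure on $P$.*

*Proof.* Let $\mathbf n$ be the discrete category $\{1,\dots,n\}$, and put $\hat p=[p;1,\dots,n]\in T\mathbf n$. A matrix in an algebra $X$ is a functor $x\colon\mathbf n\times\mathbf m\to X$. It is the image of the *generic matrix* $\eta(i,j)$ under the homomorphism $x^\sharp$.

For the first claim, (5.2) forces the definition
$$\chi^{p,q}_{i,j}\,x_{ij}=x^\sharp\gamma(\hat p,\hat q).$$
This is invertible and is preserved by homomorphisms. It is natural in $p,q$ because $\gamma$ is natural, and in $x$ because $\theta^\sharp$ is natural for each $\theta\colon x\Rightarrow x'$. The modification property for $a\colon\mathbf n\to A$ and $b\colon\mathbf m\to B$ gives (5.1), and hence (5.2).

It suffices to check (I1)–(I4) on generic matrices. Axiom (I2) follows from (5.1) and the relation $[p\cdot g;\mathbf a]=[p;g\cdot\mathbf a]$, and (I1) follows from Axioms 4 and 5. The computations in Proposition 5.1 identify (I3) and (I4) with Axioms 6 and 7. Here we take $A,B$ to be the discrete categories $\{(i,j)\},\{k\}$ for (I3), and $\{i\},\{(j,k)\}$ for (I4).

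For the second claim, necessarily $t_{m,n}=\tau_{m,n}$. Let $\mathbf s$ enumerate an $N$-element set $S$. The enumerations of $S$ form a free $\Sigma_N$-orbit in $S^N$, so $r\mapsto[r;\mathbf s]$ identifies $P(N)$ with a coproduct summand of $TS$.

Take $S=\mathbf n\times\mathbf m$ and $\mathbf s=(i,j)_{ji}$. The source and target of $\chi^{p,q}_{i,j}\,\eta(i,j)$ correspond to $p\langle\underline q\rangle\cdot\tau_{m,n}$ and $q\langle\underline p\rangle$. This morphism therefore corresponds to a unique isomorphism $\lambda_{p,q}$, natural in $p$ and $q$. Applying $x^\sharp$ shows that $\chi$ is given by the formula of Proposition 4.2.

The proof of that proposition identifies (I1)–(I4) on generic matrices with (P1)–(P4) evaluated at an enumeration. Such an evaluation is injective on objects and morphisms, so (P1)–(P4) hold. ∎

**Non-example 6.2 (Positive arities do not suffice).** We construct a symmetric operad $P$, with $P(0)$ terminal, that satisfies the axioms of [2] in positive arities although $T$ has no pseudo-commutativity.

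Let $M$ be the groupoid with four pairwise non-isomorphic objects $I,a,b,z$, where
$$\operatorname{Aut}(I)=\operatorname{Aut}(b)=1,\qquad \operatorname{Aut}(a)=\{1,f\},\qquad \operatorname{Aut}(z)=\Sigma_3 .$$
Make $I$ a strict unit, and let the tensor product of any two other objects be $z$. Put $f\otimes b=(1\,2)$ and $b\otimes f=(2\,3)$, and let every other tensor product of automorphisms of non-unit objects be $1_z$. Every triple product of such automorphisms is $1_z$, so $M$ is strict monoidal.

Define $\lambda_{a,b}=\lambda_{b,a}=(1\,3)$, and let all other $\lambda_{u,v}\colon u\otimes v\to v\otimes u$ be identities. This family is natural because $(1\,3)$ conjugates $(1\,2)$ to $(2\,3)$. It satisfies both hexagon axioms for a braiding: they are trivial if one of the three objects is $I$, and otherwise read $1_z=1_z$.

The categories $M^n$ form a symmetric operad, a semidirect product as in [10], with composition
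$$(u_i)_i\big\langle(v_{1j})_j,\dots,(v_{nj})_j\big\rangle=(u_i\otimes v_{ij})_{ij}.$$
Let $P(0)=\{*\}$, let $P(1)=M$, and for $n\ge2$ let $P(n)$ be the discrete subcategory $\{a,z\}^n$ of $M^n$. This is a suboperad, since tensoring any morphism on either side with $1_a$ or $1_z$ gives $1_a$ or $1_z$.

Take $t_{m,n}=\tau_{m,n}$. The monoid of objects of $M$ is commutative, so $p\langle\underline q\rangle\cdot\tau_{m,n}=q\langle\underline p\rangle$. We may therefore extend $\lambda$ by identities to all pairs of operations that are not both unary. Naturality, (P1), and (P2) hold. The instances of (P3) and (P4) in positive arities are either the hexagons or equations between parallel morphisms of a discrete category. The equations that [2] imposes on the $t_{m,n}$ hold for the $\tau_{m,n}$, since both sides of each perform the same change of reading order.

Suppose that $T$ had a pseudo-commutativity. By Proposition 6.1, there would be a structure $\lambda'$ on $P$ satisfying Definition 3.3. Apply (P3) with
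$$p=(a,a),\qquad q^1=\mathrm{id},\qquad q^2=*,\qquad r=b,$$
so that $p\langle q^1,q^2\rangle=a$. The morphism $\lambda'_{\mathrm{id},b}$ is an identity by (P1). So are $\lambda'_{p,b}$ and $\lambda'_{*,b}$, because $P(2)$ and $P(0)$ are discrete. Hence $\lambda'_{a,b}=1_z$. Naturality with respect to $f$ now gives $f\otimes b=b\otimes f$, that is, $(1\,2)=(2\,3)$, a contradiction.

## References

[1] A. S. Corner and N. Gurski, *Operads with general groups of equivariance, and some 2-categorical aspects of operads in Cat*, arXiv:1312.5910.

[2] A. S. Corner and N. Gurski, *Operads and equivariance*, arXiv:2603.19854.

[3] B. J. Guillou, J. P. May, M. Merling, and A. M. Osorno, *Multiplicative equivariant K-theory and the Barratt–Priddy–Quillen theorem*, arXiv:2102.13246.

[4] M. Hyland and J. Power, *Pseudo-commutative monads and pseudo-closed 2-categories*, J. Pure Appl. Algebra 175 (2002), 141–185.

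[5] A. Kock, *Monads on symmetric monoidal closed categories*, Arch. Math. 21 (1970), 1–10.

[6] F. E. J. Linton, *Autonomous equational categories*, J. Math. Mech. 15 (1966), 637–642.

[7] J. P. May, *The Geometry of Iterated Loop Spaces*, Lecture Notes in Mathematics 271, Springer, 1972.

[8] H. Paquet and P. Saville, *Effectful semantics in bicategories: strong, commutative, and concurrent pseudomonads*, arXiv:2304.11014.

[9] T. Perutka, *2-dimensional Lawvere theories, commutativity, and higher Day convolution*, arXiv:2602.14332.

[10] P. Salvatore and N. Wahl, *Framed discs operads and Batalin–Vilkovisky algebras*, Q. J. Math. 54 (2003), 213–231.

[11] A. Slattery, *Pseudocommutativity and lax idempotency for relative pseudomonads*, arXiv:2304.14788.
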